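\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}_n}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Orthogonalizing Covariate Adjusted Estimators in Continuous Time for Information Adaptive Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariate adjusted estimators may lack the independent increments property on which group sequential boundaries rely. Van Lancker, Betz and Rosenblum restored this property by orthogonalization, for a fixed number of analyses at fixed times. We remove both restrictions. We construct a penalized orthogonalization whose estimated information is continuous, and prove a Brownian approximation that is uniform over the whole trial. It therefore applies to any number of analyses at any data dependent times. The original estimators need not be tight as a process, and their covariance may be singular. Inside jumps of the limiting information the approximation uses auxiliary randomization, which can be dropped without inflating the Type I error. Given any known convergence rate, however slow, the method also attains the smallest variance available from linear combinations of all past estimators. We show that no method can do so without a rate. Finally, we disprove a conjecture of Van Lancker et al.\ on information adaptive timing, and show that their algorithm can fail once the number of analyses is of order $\sqrt n$.
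\end{abstract}

\section{Introduction}\label{sec:intro}

In a randomized trial, adjusting for prognostic baseline variables can make the estimated treatment effect more precise. An information adaptive design turns this gain into a shorter trial, by analyzing the data whenever the estimated information reaches a prespecified level \citep{mehta}. The usual stopping boundaries \citep{pocock,obf,lan} require test statistics with independent increments. Efficient estimators have this property \citep{scharfstein,jennison}, but covariate adjusted estimators built from misspecified working models may not.

Theorem~1 of \citet{vbr} restores the property for regular, asymptotically linear (RAL) estimators. At each analysis, their method forms the combination of the current and earlier estimators that has the smallest estimated variance. \citet{td} extended this idea to general test statistics and, for a covariance matrix of full rank, characterized the linear combinations with independent increments. Both results concern a fixed number of analyses at fixed times. Two obstacles separate them from trials in which information is monitored continuously.

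The first obstacle is that the analysis times are random. \citet[Section~4.1]{vbr} assume that these times converge, and that the estimators behave as if they were computed at the limiting times. They conjecture that both assumptions hold on a discrete time grid whenever the estimated information converges uniformly. We show that this is false in general. If a threshold ties with a value of the limiting information, the analysis time is decided by the error in the variance estimate. That error is correlated with the test statistic, and the Type I error can be inflated.

The second obstacle is the number of analyses. Each additional estimator can only lower the optimal variance, so one would like to use all of them. However, each also adds a weight that must be estimated. We show that of the order of $\sqrt n$ analyses can destroy the validity of the orthogonalized test, even for a sample mean.

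We address both obstacles by penalizing the weights and letting each new estimator enter gradually. The estimated information is then continuous and meets every threshold exactly. Theorem~\ref{th:valid} gives a Brownian approximation on this information scale, uniformly over the trial, so the analysis times need not converge. Theorem~\ref{th:eff} shows that a vanishing penalty attains the optimal variance for the entire past of the estimator process. This variance is never larger, and can be strictly smaller, than that obtained by orthogonalizing at any finite set of times. Validity needs no convergence rate. Efficiency does, and we prove that this cannot be avoided.

Several ingredients are classical. Best linear estimation of the mean of a process goes back to \citet{grenander} and \citet{parzen}. \citet{carrasco} used Tikhonov regularization to combine a continuum of moment conditions at a single analysis. Reading a penalty as added white noise, and then projecting on the past, is the innovations approach to filtering \citep{kailath}. Brownian approximations under continuous monitoring are known for statistics with a martingale or partial sum structure; see \citet{sellke} and \citet{mathis}. Random times are traditionally handled by assuming their convergence together with an equicontinuity condition \citep{anscombe}. Our contribution is a uniform approximation, with estimated weights, for general RAL estimators that need have neither structure.

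Section~\ref{sec:setup} gives the setting. Section~\ref{sec:method} presents the method and the two theorems. Section~\ref{sec:design} treats information adaptive designs and gives the counterexamples. In Section~\ref{sec:example} we verify all conditions for a standard covariate adjusted estimator. Section~\ref{sec:disc} is a discussion, and the proofs are in the appendices.

\section{Data, Estimand and Estimators}\label{sec:setup}

\subsection{Data and Hypotheses}

We use the framework of \citet{vbr}. The full data $X_1,\dots,X_n$ are independent draws from $P$. Each includes an entry time $E$, a study arm $A$, baseline variables $W$ and an outcome $Y$, and is revealed gradually during a fixed calendar interval $[0,T]$. We write $\Pn$ for the empirical measure and $\G=\sqrt n(\Pn-P)$. Expectations $\E$ are under $P$, and $\|\cdot\|_P$ is the norm of $L_2(P)$.

The estimand $\theta$ is real valued, and $P$ satisfies the null hypothesis $\theta(P)=\theta_0$. We fix a submodel $\{P_\epsilon\}$ with $P_0=P$ that is differentiable in quadratic mean, has score $S$, and has $d\theta(P_\epsilon)/d\epsilon=1$ at $\epsilon=0$. The local alternatives are $P_{\tau/\sqrt n}$ for fixed $\tau$, so that $\tau=0$ gives the null hypothesis.

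\subsection{Estimators}

Let $\cT\subset(0,T]$ be the set of times at which an estimator may be computed, with $T\in\cT$. This set may be finite or infinite. For $t\in\cT$, the estimator $\widehat\theta_t$ uses the data available at time $t$. We assume that it is RAL, with a mean zero influence function $\phi_t\in L_2(P)$:
\[
\sqrt n(\widehat\theta_t-\theta_0)=\G\phi_t+R_{n,t},\qquad R_{n,t}=o_p(1).
\]
By Le Cam's third lemma, an asymptotically linear estimator is regular exactly when the covariance of its influence function with each score equals the corresponding derivative of $\theta$. In particular,
\begin{equation}\label{eq:reg}
\E(\phi_tS)=1\qquad\text{for all }t\in\cT .
\end{equation}
Let $C(s,t)=\E(\phi_s\phi_t)$. We estimate it by a nonnegative definite kernel $\widehat C(s,t)$ that is available at time $\max(s,t)$. An example is the sandwich estimator $\Pn(\widehat\phi_s\widehat\phi_t)$.

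\section{Orthogonalizing Estimators in Continuous Time}\label{sec:method}

\subsection{Method for Penalized Orthogonalization}

The method has two prespecified inputs, a penalty $\eta_n>0$ and a \emph{schedule} $q_n:(0,1]\to\cT$. The schedule is nondecreasing and left continuous, and it places the estimator $\widehat\theta_{q_n(x)}$ at position $x$. Thus $q_n(x)=t_0+(T-t_0)x$ describes continuous monitoring after time $t_0$, while a step function describes finitely many looks. The positions available at calendar time $t$ form the interval
\[
(0,x_n(t)]=\{x:q_n(x)\le t\}.
\]

Let $\HH=L_2(0,1]$, with inner product $\ip\cdot\cdot$, norm $\|\cdot\|$ and constant function $\one$. Let $\HH_x$ be the subspace of functions vanishing on $(x,1]$. After composing with $q_n$, we regard $\widehat\theta$, $\phi$ and $R_n$ as random elements of $\HH$, and $C$ and $\widehat C$ as bounded integral operators on $\HH$. We assume the joint measurability and integrability that this requires, including $\E\|\phi\|^2<\infty$.

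At position $x>0$, the following steps use only the data available at time $q_n(x)$.
\begin{enumerate}
\item Compute the weights
\begin{equation}\label{eq:weights}
\widehat w_x=\arg\max_{w\in\HH_x}\big\{2\ip w\one-\ip w{\widehat Cw}-\eta_n\|w\|^2\big\}.
\end{equation}
\item Set $\widehat I(x)=\ip{\widehat w_x}\one$, which is the maximal value in \eqref{eq:weights}. The estimated information is $n\widehat I(x)$.
\item Compute the orthogonalized estimator and its score statistic,
\[
\widetilde\theta_x=\ip{\widehat w_x}{\widehat\theta}/\widehat I(x),\qquad
\widehat U(x)=\sqrt n\,\widehat I(x)(\widetilde\theta_x-\theta_0).
\]
\item Optionally, compute the auxiliary noise $\widehat N(x)=\sqrt{\eta_n}\int\widehat w_x\,d\xi$, where $\xi$ is a standard Brownian motion independent of the data. We take a version that is continuous in $x$.
\end{enumerate}
At $x=0$ we set $\widehat w_x$, $\widehat I$, $\widehat U$ and $\widehat N$ to zero.

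For finitely many looks this is a matrix computation. Suppose that $q_n$ equals $t_j$ on consecutive intervals of lengths $p_j$, and let $x=p_1+\dots+p_{k-1}+p$ with $0<p\le p_k$. The weights given to $\widehat\theta_{t_1},\dots,\widehat\theta_{t_k}$ are then
\[
\big\{\widehat\Sigma_k+\eta_n\,\mathrm{diag}(1/p_1,\dots,1/p_{k-1},1/p)\big\}^{-1}(1,\dots,1)^\top,
\qquad \widehat\Sigma_k=\{\widehat C(t_i,t_j)\}_{i,j\le k}.
\]
Setting $\eta_n=0$ gives the estimator of \citet{vbr}. With $\eta_n>0$, we act as though each estimator carried a little independent noise, and $\widehat N$ is the contribution that this noise would make. As $p$ increases from $0$, the noise variance of the newest estimator decreases from infinity. Its information therefore enters continuously.

\subsection{Properties of the Orthogonalized Process}

Define $w_x$ and $I_n(x)$ as in Steps 1 and 2, with $C$ in place of $\widehat C$. Put $\Gamma=C+\eta_n\mathrm{Id}$ and
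\[
\|f\|_*=\|\Gamma^{-1/2}f\|,\qquad \Lambda=\|\phi\|_*,\qquad
\delta_n=\|\Gamma^{-1/2}(\widehat C-C)\Gamma^{-1/2}\|_{\rm op}.
\]
Our condition for validity is that, under $P$,
\begin{equation}\tag{C}\label{C}
\|R_n\|_*=o_p(1),\qquad \delta_n^2(1+\E\Lambda^2)=o_p(1),\qquad
L_n:=\E\{\Lambda^2\min(1,\Lambda^2/n)\}\to0 .
\end{equation}

\begin{proposition}[Sufficient Conditions]\label{pr:suff}
Let $e_n=\|R_n\|+\|\widehat C-C\|_{\rm op}$. Condition \eqref{C} holds in each of the following cases.
\begin{enumerate}[(i)]
\item The schedule and the penalty do not depend on $n$, and $e_n=o_p(1)$.
\item The schedules are arbitrary, $\sup_t\E|\phi_t|^{2+\epsilon}<\infty$ for some $0<\epsilon\le2$, and $e_n=O_p(\rho_n)$. The penalty satisfies $\eta_n\to0$, $\rho_n=o(\eta_n^{3/2})$ and $n^\epsilon\eta_n^{2+\epsilon}\to\infty$.
\item The schedule is a fixed step function with values $t_1,\dots,t_K$. The matrix $\{C(t_i,t_j)\}$ is nonsingular and consistently estimated, and $\eta_n>0$ is arbitrary.
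\end{enumerate}
\end{proposition}

Case (iii) is the setting of the earlier theorems. Case (i) asks only that the remainder and the covariance error vanish in mean square over time. In case (ii), any known rate $\rho_n\to0$ will do, since one can take $\eta_n=\max(\rho_n^{1/2},1/\log n)$. Cases (i) and (ii) put no restriction on the number of looks or the rank of $C$, and they need no Donsker condition.

\begin{theorem}[Validity at All Times]\label{th:valid}
Assume \eqref{C}. Under $P_{\tau/\sqrt n}$, the following hold.
\begin{enumerate}[(a)]
\item The function $\widehat I$ is continuous and nondecreasing in every sample, and
\[
\sup_{0\le x\le1}|\widehat I(x)-I_n(x)|=o_p(1).
\]
\item On an extension of the probability space, there are standard Brownian motions $B_n$ with
\[
\sup_{0\le x\le1}\big|\widehat U(x)+\widehat N(x)-B_n(\widehat I(x))-\tau\widehat I(x)\big|=o_p(1).
\]
\item Let $\tau=0$, and let $V\subset(0,\infty)$ be compact. Let $a$ and $b$ be continuous boundaries on $V$, where $a\equiv-\infty$ is allowed. Suppose that a standard Brownian motion leaves $(a(v),b(v))$ at some $v\in V$ with probability $\alpha<1/2$. Then
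\[
\limsup_{n\to\infty}\Pr\big\{\widehat U(x)\notin\big(a(\widehat I(x)),b(\widehat I(x))\big)\text{ for some $x$ with }\widehat I(x)\in V\big\}\le\alpha .
\]
\end{enumerate}
\end{theorem}

Because part (b) is uniform, it can be evaluated at any collection of random positions. Part (c) says that efficacy boundaries remain valid without the auxiliary noise. A finite set $V$ gives group sequential boundaries, and an interval gives continuous ones.

We turn to precision. Let $H_t$ be the closed linear span in $L_2(P)$ of $\{\phi_s:s\in\cT,\,s\le t\}$, and let $u_t$ be the projection of $S$ on $H_t$. Define
\[
I^*(t)=\|u_t\|_P^2,\qquad \cR=\text{the closure of }\{I^*(t):t\in\cT\}.
\]
To attain $I^*$, the schedule must not neglect any estimator. Writing $|\cdot|$ for Lebesgue measure, we require
\begin{equation}\tag{D}\label{D}
\eta_n^{-1}\big|\{x:q_n(x)\le s,\ \|\phi_{q_n(x)}-\phi_s\|_P\le\epsilon\}\big|\to\infty
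\qquad\text{for all }s\in\cT,\ \epsilon>0 .
\end{equation}
Suppose that $\eta_n\to0$. Then \eqref{D} holds if each time in $\cT$ occupies an interval of fixed positive length. It also holds if $\cT=(t_0,T]$, the map $t\mapsto\phi_t$ is left continuous in $L_2(P)$, and monitoring is either continuous or at $K_n\to\infty$ equally spaced times with $p_j=1/K_n$. In each case the measure in \eqref{D} has a positive lower limit.

\begin{theorem}[Efficiency]\label{th:eff}
Assume \eqref{C} and \eqref{D}, and let $t\in\cT$.
\begin{enumerate}[(a)]
\item The estimator $\widetilde\theta_{x_n(t)}$ is RAL with influence function $u_t/I^*(t)$, and $\widehat I(x_n(t))\to I^*(t)$ in probability. These estimators have the independent increments property, since $\E(u_su_t)=I^*(s)$ for $s\le t$.
\item Its asymptotic variance is
\[
\frac1{I^*(t)}=\inf\Big\{\Big\|\sum_{j=1}^Kc_j\phi_{t_j}\Big\|_P^2:\ K\ge1,\ t_j\in\cT,\ t_j\le t,\ \sum_{j=1}^Kc_j=1\Big\}.
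\]
\item Under $P_{\tau/\sqrt n}$, we have $\sup\{|\widehat N(x)|:\widehat I(x)\in\cR\}=o_p(1)$.
\end{enumerate}
\end{theorem}

By part (b), the new estimator is at least as precise as $\widehat\theta_t$. It is also at least as precise as the estimator of \citet{vbr}, for every choice of their analysis times.

The gain can be strict. Let $\widehat\theta_t$ be the running mean of a normal outcome $Y$ that is observed at entry, and let $\cT=(t_0,T]$. Suppose that $E$ is uniform on $(0,T]$, and that given $E=e$ the outcome has mean $\theta$ and a positive, continuous, strictly increasing variance $\sigma^2(e)$. Then $u_t=h(E)(Y-\theta)$ with $h=\sigma^{-2}$ on $(t_0,t]$. Finite combinations of the $\phi_s$ only produce step functions $h$, so none of them attains the infimum.

By part (c), the auxiliary noise matters only at information levels that $I^*$ skips. At such levels, linear statistics alone cannot in general have an exact Brownian limit. For example, if $\cT=\{T\}$ and $0<v<I^*(T)$, no multiple of $\sqrt n(\widehat\theta_T-\theta_0)$ has both limiting variance $v$ and limiting mean $\tau v$ for $\tau\ne0$.

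\section{Information Adaptive Designs}\label{sec:design}

\subsection{Implementation and Operating Characteristics}

Fix information thresholds $nv_1<\dots<nv_K$, with $v_1>0$. The $k$th analysis takes place at position and calendar time
\[
\widehat x_k=\min\{x:\widehat I(x)=v_k\},\qquad \widehat t_k=q_n(\widehat x_k).
\]
We have $\widehat t_k\le t$ exactly when $\widehat I(x_n(t))\ge v_k$, which can be checked at time $t$.

\begin{corollary}\label{cor}
Assume \eqref{C} and $v_K<\liminf_n I_n(1)$. Under $P_{\tau/\sqrt n}$, all thresholds are reached with probability tending to one. The statistics
\[
Z_k=\{\widehat U(\widehat x_k)+\widehat N(\widehat x_k)\}/\sqrt{v_k},\qquad k=1,\dots,K,
\]
converge jointly to a normal vector with means $\tau\sqrt{v_k}$ and covariances $\sqrt{v_j/v_k}$ for $j\le k$.

If \eqref{D} also holds, the condition on $v_K$ becomes $v_K<I^*(T)$, and in addition:
\begin{enumerate}[(a)]
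\item the term $\widehat N(\widehat x_k)$ can be omitted whenever $v_k\in\cR$;
\item if $v_k=I^*(t)$, then $\widetilde\theta_{\widehat x_k}$ is RAL with influence function $u_t/v_k$;
\item if $I^*(t)>v_k$, then $\Pr(\widehat t_k\le t)\to1$.
\end{enumerate}
\end{corollary}

Standard boundaries and inflation factors therefore give the planned Type I error and power in large samples. No convergence of $\widehat t_k$ is assumed. Part (c) says that an analysis is held no later than any time at which some combination of the original estimators has more than the required information.

\subsection{Three Counterexamples}

The first two examples use the same trial. Treatment is assigned with probability $2/3$. The outcome $Y$ is observed at entry and is Bernoulli$(1/2)$ in both arms, so $\theta_0=0$. The entry time is independent of $(A,Y)$. The estimator $\widehat\theta_t$ of the risk difference is the mean, among enrolled participants, of
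\[
D=\tfrac32AY-3(1-A)Y,
\]
and covariances are estimated by the sandwich formula. Here $\E D=0$, $\sigma^2:=\E D^2=9/4$ and $\E D^3=-\sigma^3$.

\begin{proposition}[The Timing Conjecture Fails]\label{pr:tie}
Let $E$ equal $1$ or $2$ with equal probabilities, and monitor on any grid that contains these two times. Perform a single Wald test when the estimated information of $\widehat\theta_t$ first reaches $n/(2\sigma^2)$. The estimated information divided by $n$ converges uniformly. However, the analysis time has no constant limit, and the test with upper critical value $\Phi^{-1}(1-\alpha)$ has limiting Type I error strictly greater than $\alpha$.
\end{proposition}

With a single analysis, the algorithm of \citet{vbr} leaves the estimator unchanged, so this disproves their conjecture. On a fixed finite grid, ties are the only source of failure. Without a tie, the selected times equal their limits with probability tending to one. In the example the threshold belongs to $\cR$, so Corollary~\ref{cor} gives a test of exact limiting level without auxiliary noise.

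\begin{proposition}[Many Unpenalized Analyses]\label{pr:many}
Let $E$ be continuously distributed and let $n=Km$. Compute the estimator after every $m$ outcomes, and orthogonalize without a penalty. If $K/\sqrt n\to c\in[0,\infty)$, then under the null hypothesis the final Wald statistic converges in distribution to $N(c,1)$.
\end{proposition}

In this example, the final unpenalized statistic thus has the correct limit when $K=o(\sqrt n)$, and not when $K$ is of order $\sqrt n$. The cause is the correlation between estimates and their estimated weights, which is familiar from the generalized method of moments \citep{altonji,newey}.

Proposition~\ref{pr:suff}(i) gives validity without a convergence rate, so one might hope for efficiency without a rate as well. This is impossible for any rule that combines the estimators, linear or not, even if $C$ is known.

\begin{proposition}[Efficiency Requires a Rate]\label{pr:rate}
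There are a randomized trial and RAL estimators $(\widehat\theta_t)_{t\in\cT}$, with $R_{n,t}=0$ and $\sup_t\E\phi_t^4<\infty$, that have the following property. Let $\Psi_n$ be any measurable maps such that $\Psi_n(\widehat\theta)$ is asymptotically linear with influence function $u_T/I^*(T)$. Then there are RAL estimators $(\widehat\theta'_t)_{t\in\cT}$ with the same influence functions, whose remainders are deterministic and tend to zero uniformly in $t$, such that
\[
\sqrt n\{\Psi_n(\widehat\theta')-\theta_0\}\to\infty\quad\text{in probability under }P .
\]
\end{proposition}

\section{Application to the Standardization Estimator}\label{sec:example}

We consider the estimator of the risk difference in Appendix~C.2 of \citet{vbr}. A binary outcome is observed at time $E+\ell$. At time $t$, a logistic regression of $Y$ on $(1,W)$ is fitted in each arm among participants with an observed outcome. The estimator $\widehat\theta_t$ averages the difference of the two predictions over all enrolled participants. Both working models may be misspecified. We assume the following.
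\begin{itemize}
\item The entry time is independent of $(W,A,Y)$. Its distribution function $F$ has a bounded density, which is bounded away from zero on $[0,T-\ell]$. We take $\cT=(t_0,T]$ with $t_0>\ell>0$.
\item The arm $A$ is independent of $W$, with $\pi=P(A=1)\in(0,1)$. The vector $W$ is bounded, and $Y$ is not a function of $(A,W)$.
\item In each arm $a$, the expected logistic log likelihood has a maximizer $\beta_a$ with nonsingular Hessian. We denote the corresponding prediction by $m_a(W)$.
\end{itemize}
The influence function is
\begin{equation}\label{eq:if}
\phi_t=\frac{1(E\le t)}{F(t)}\,h_1+\frac{1(E\le t-\ell)}{F(t-\ell)}\,h_2,
\end{equation}
where $h_1=m_1-m_0-\theta_0$ and $h_2=A(Y-m_1)/\pi-(1-A)(Y-m_0)/(1-\pi)$. We obtain $\widehat\phi_t$ by substituting the estimates at time $t$, and we use the sandwich estimator $\widehat C$.

\begin{proposition}\label{pr:stand}
Suppose that $\eta_n\to0$ and $n^{1/3}\eta_n\to\infty$. Monitor continuously, or at any number $K_n\to\infty$ of equally spaced times with $p_j=1/K_n$. Then \eqref{C} and \eqref{D} hold. Moreover, $I^*$ is continuous on $(t_0,T]$, so that $\cR=[I^*(t_0+),I^*(T)]$.
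\end{proposition}

For this estimator, then, the nonrandomized design has the planned limiting Type I error and power for all thresholds $v_k\in[I^*(t_0+),I^*(T))$.

\section{Discussion}\label{sec:disc}

Penalized orthogonalization extends the independent increments theory for RAL estimators to continuous monitoring and data dependent timing. If analysis times are chosen from the interim treatment effects, the boundary must of course be one that is valid for Brownian motion under such a choice. Continuous boundaries have this property, and Theorem~\ref{th:valid}(c) covers them.

Our results are asymptotic. We have not studied finite sample performance or the best choice of penalty. We have also taken the entry process as given. If recruitment is closed at a data dependent time, condition \eqref{C} has to be checked for the estimators computed under that rule.

\appendix

\section{Proofs of Proposition~\ref{pr:suff} and Theorem~\ref{th:valid}}

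Write $\bar I=\E S^2$ and $\|w\|_\Gamma^2=\ip w{\Gamma w}$, so that $|\ip wf|\le\|w\|_\Gamma\|f\|_*$. The log likelihood ratio of $P_{\tau/\sqrt n}^n$ to $P^n$ is $\tau\G S-\tau^2\bar I/2+o_p(1)$ \citep[Theorem~7.2]{vdv}. The alternatives are therefore contiguous, and it suffices to prove tightness and $o_p(1)$ statements under $P$.

\subsection*{Sufficient Conditions}

We always have $\|f\|_*\le\eta_n^{-1/2}\|f\|$ and $\delta_n\le\|\widehat C-C\|_{\rm op}/\eta_n$. This proves case (i), with $L_n\to0$ by dominated convergence.

In case (ii), $\E\|\phi\|^{2+\epsilon}$ is bounded by Jensen's inequality. Hence
\[
\|R_n\|_*=O_p(\rho_n\eta_n^{-1/2}),\qquad
\delta_n^2(1+\E\Lambda^2)=O_p(\rho_n^2\eta_n^{-3}),
\]
and $L_n\le n^{-\epsilon/2}\E\Lambda^{2+\epsilon}=O(n^{-\epsilon/2}\eta_n^{-1-\epsilon/2})$. All three bounds tend to zero.

In case (iii), consider the $K$-dimensional space of functions that are constant on the steps of the schedule. It contains $\phi$, $R_n$ and the ranges of $C$ and $\widehat C$. On this space the smallest eigenvalue $\lambda$ of $C$ is positive. The argument for case (i) applies with $\lambda$ in place of $\eta_n$. This proves Proposition~\ref{pr:suff}.

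\subsection*{Continuity and Monotonicity of the Information}

The weight $w_x\in\HH_x$ is characterized by
\begin{equation}\label{eq:normal}
\ip w{\Gamma w_x}=\ip w\one\qquad\text{for all }w\in\HH_x .
\end{equation}
It is thus the projection of $w_1$ on $\HH_x$ in the norm $\|\cdot\|_\Gamma$. Since the spaces $\HH_x$ are nested,
\begin{equation}\label{eq:orth}
\ip{w_x}{\Gamma w_y}=I_n(x\wedge y),\qquad \|w_y-w_x\|_\Gamma^2=I_n(y)-I_n(x)\quad(x\le y).
\end{equation}
For each $n$, the norms $\|\cdot\|_\Gamma$ and $\|\cdot\|$ are equivalent. Also, $\HH_x$ is both the closure of $\bigcup_{y<x}\HH_y$ and the intersection $\bigcap_{y>x}\HH_y$. Hence $w_x$ is continuous in $x$, and $I_n$ is continuous and nondecreasing. The same statements hold for $\widehat w_x$ and $\widehat I$, with $\widehat\Gamma=\widehat C+\eta_n\mathrm{Id}$ in place of $\Gamma$.

By \eqref{eq:reg} and Fubini's theorem,
\begin{equation}\label{eq:score}
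\E(\ip w\phi S)=\ip w\one,\qquad \|\ip w\phi\|_P^2+\eta_n\|w\|^2=\|w\|_\Gamma^2 .
\end{equation}
Taking $w=w_x$ and applying the Cauchy--Schwarz inequality gives $I_n(x)\le\bar I$.

\subsection*{Effect of Estimating the Weights}

We work on the event $\delta_n\le1/2$, whose probability tends to one. We have $(1-\delta_n)\Gamma\le\widehat\Gamma\le(1+\delta_n)\Gamma$. Comparing maximal values in \eqref{eq:weights} gives
\[
I_n(x)/(1+\delta_n)\le\widehat I(x)\le I_n(x)/(1-\delta_n).
\]
This completes part (a), and shows that $\widehat I\le2\bar I$.

Let $e=\widehat w_x-w_x\in\HH_x$. By \eqref{eq:normal} and its sample analog, $\ip e{\widehat\Gamma e}=\ip e{(\Gamma-\widehat\Gamma)w_x}$. Hence $(1-\delta_n)\|e\|_\Gamma^2\le\delta_n\|e\|_\Gamma\|w_x\|_\Gamma$, and so
\begin{equation}\label{eq:werr}
\sup_x\|\widehat w_x-w_x\|_\Gamma\le2\delta_n\bar I^{1/2}.
\end{equation}
Now $\widehat U(x)=\ip{\widehat w_x}{\G\phi+R_n}$ and $\E\|\G\phi\|_*^2=\E\Lambda^2$. Condition \eqref{C} therefore gives
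\begin{equation}\label{eq:linear}
\sup_x\big|\widehat U(x)-\G\ip{w_x}\phi\big|\le2\bar I^{1/2}\big(\delta_n\|\G\phi\|_*+\|R_n\|_*\big)=o_p(1).
\end{equation}

\subsection*{Tightness on the Information Scale}

Fix $J\ge2\bar I$. For $v\in[0,J]$, let $w[v]=w_x$, where $x$ solves $I_n(x)=v\wedge I_n(1)$. A solution exists by continuity, and \eqref{eq:orth} shows that the choice of solution does not matter. With a further independent Brownian motion $\xi'$, define the continuous processes
\[
M_n(v)=\G\ip{w[v]}\phi,\qquad
N_n(v)=\sqrt{\eta_n}\int w[v]\,d\xi+\xi'\big((v-I_n(1))_+\big).
\]
They are independent and start at zero. By \eqref{eq:orth} and \eqref{eq:score},
\begin{equation}\label{eq:cov}
\mathrm{Cov}\{M_n(v),M_n(v')\}+\mathrm{Cov}\{N_n(v),N_n(v')\}=v\wedge v' .
\end{equation}

We use Kolmogorov's criterion. Continuous processes starting at zero are tight in $C[0,J]$ if the fourth moments of their increments are bounded by a common multiple of $|v-v'|^2$ \citep[Theorem~12.3]{billingsley}. By \eqref{eq:cov}, this applies to the Gaussian processes $N_n$.

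For $M_n$ we truncate. Let $\phi^\circ=\phi\,1(\Lambda\le\sqrt n)$ and $M_n^\circ(v)=\G\ip{w[v]}{\phi^\circ}$. The probability that some participant has $\Lambda>\sqrt n$ is at most $nP(\Lambda>\sqrt n)\le L_n$. Outside that event, $M_n$ and $M_n^\circ$ differ only through their centering. Since $\E\phi=0$, we then have
\[
\sup_v|M_n(v)-M_n^\circ(v)|\le\bar I^{1/2}\sqrt n\,\E\{\Lambda1(\Lambda>\sqrt n)\}\le\bar I^{1/2}L_n .
\]
Let $g=\ip{w[v]-w[v']}{\phi^\circ}$. Then $\E g^2\le|v-v'|$ and $|g|\le|v-v'|^{1/2}\Lambda1(\Lambda\le\sqrt n)$. It follows that
\begin{equation}\label{eq:lyap}
n^{-1}\E(g-\E g)^4\le16L_n|v-v'|^2 .
\end{equation}
Consequently $\E(\G g)^4\le(3+16L_n)|v-v'|^2$. Thus $M_n^\circ$ is tight, and so is $M_n$.

\subsection*{Identification of the Limit}

By \eqref{eq:cov}, the covariance functions of $M_n$ and $N_n$ are uniformly bounded and equicontinuous. Every subsequence therefore has a further subsequence along which they converge and $I_n(1)$ converges. Truncation changes the covariances of $M_n$ by $O(L_n)$. By \eqref{eq:score},
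\[
\mathrm{Cov}\{M_n(v),\G S\}=v\wedge I_n(1),
\]
and truncation changes this by $O(L_n^{1/2})$.

The summands of $M_n^\circ(v)$ satisfy Lyapunov's condition by \eqref{eq:lyap}, and those of $\G S$ satisfy Lindeberg's condition. The multivariate central limit theorem thus applies to them jointly. Along the subsequence and under $P$, we obtain
\begin{equation}\label{eq:MN}
(M_n,N_n)\Rightarrow(M,N),
\end{equation}
where $M$ and $N$ are independent, centered, continuous Gaussian processes. Their sum is a standard Brownian motion by \eqref{eq:cov}.

Under $P_{\tau/\sqrt n}$, Le Cam's third lemma \citep[Example~6.7]{vdv} shifts $M(v)$ by $\tau\lim\{v\wedge I_n(1)\}$. Therefore
\[
Y_n(v)=M_n(v)+N_n(v)-\tau\{v\wedge I_n(1)\}
\]
converges weakly to standard Brownian motion. The limit does not depend on the subsequence, so the whole sequence converges.

\subsection*{The Brownian Approximation}

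Given the data, $\Delta(x)=\widehat N(x)-N_n(I_n(x))$ is a centered Gaussian process with $\Delta(0)=0$. By \eqref{eq:werr}, its standard deviation is at most $2\delta_n\bar I^{1/2}$. Put $\kappa=\widehat I+I_n$, a nondecreasing function bounded by $3\bar I$. By \eqref{eq:orth} and its sample analog, the conditional variance of $\Delta(x)-\Delta(y)$ is at most $2|\kappa(x)-\kappa(y)|$. In the standard deviation metric, $[0,1]$ is thus covered by at most $1+6\bar I/\epsilon^2$ sets of diameter $\epsilon$. Dudley's entropy bound \citep[Corollary~2.2.8]{vw} gives, for a universal constant $c$,
\begin{equation}\label{eq:noise}
\E\big\{\sup_x|\Delta(x)|\ \big|\ \text{data}\big\}\le c\int_0^{4\delta_n\bar I^{1/2}}\{\log(1+6\bar I/\epsilon^2)\}^{1/2}\,d\epsilon=o_p(1).
\end{equation}
Together with \eqref{eq:linear}, this shows that, uniformly in $x$,
\[
\widehat U(x)+\widehat N(x)=Y_n(I_n(x))+\tau I_n(x)+o_p(1).
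\]

By Strassen's theorem \citep[Section~11.6]{dudley}, two laws on $C[0,J]$ at Prokhorov distance less than $\epsilon$ can be coupled so that the paths are within $\epsilon$ with probability at least $1-\epsilon$. Drawing from the conditional law of such a coupling given $Y_n$, we obtain Brownian motions $B_n$ with $\sup_{v\le J}|Y_n(v)-B_n(v)|=o_p(1)$. We continue them independently beyond $J$. Part (a) and the uniform continuity of Brownian paths allow us to replace $I_n$ by $\widehat I$. This proves part (b).

\subsection*{Omitting the Auxiliary Noise}

We need a comparison which, for symmetric sets, follows from the inequality of \citet{anderson}. We derive it from the inequality of \citet{ehrhard}; see also \citet{borell}. The latter states that, for a nondegenerate Gaussian measure $\gamma$ on $\mathbb R^d$, convex sets $Q_0,Q_1$ with measures in $(0,1)$, and $0\le\lambda\le1$,
\[
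\Phi^{-1}[\gamma\{(1-\lambda)Q_0+\lambda Q_1\}]\ge(1-\lambda)\Phi^{-1}\{\gamma(Q_0)\}+\lambda\Phi^{-1}\{\gamma(Q_1)\}.
\]

\begin{lemma}\label{lem}
Let $M$ and $N$ be independent centered Gaussian vectors in $\mathbb R^d$ whose sum is nondegenerate. If $Q$ is closed and convex and $\Pr(M+N\in Q)>1/2$, then $\Pr(M\in Q)\ge\Pr(M+N\in Q)$.
\end{lemma}

\noindent\emph{Proof.} We may assume that $Q\ne\mathbb R^d$. Let $N'$ be an independent copy of $N$, and put $M_\epsilon=M+\epsilon N'$ for $0<\epsilon<1$. This vector is nondegenerate, and $M_\epsilon+\sqrt{1-\epsilon^2}N$ has the law of $M+N$. The function $f(y)=\Phi^{-1}\{\Pr(M_\epsilon+y\in Q)\}$ is finite, and it is concave by Ehrhard's inequality. Hence $f(y)\le f(0)+z^\top y$ for some vector $z$. With $s^2=(1-\epsilon^2)\mathrm{Var}(z^\top N)$, we get
\[
\tfrac12<\Pr(M+N\in Q)=\E\,\Phi\{f(\sqrt{1-\epsilon^2}N)\}\le\Phi\{f(0)/\sqrt{1+s^2}\}.
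\]
Thus $f(0)>0$, and the right side is at most $\Phi\{f(0)\}=\Pr(M_\epsilon\in Q)$. Since $Q$ is closed, the claim follows on letting $\epsilon\to0$. \hfill$\square$

\medskip
Take $J\ge\max V$, and pass to a subsequence satisfying \eqref{eq:MN}. For $\epsilon>0$, let $Q_\epsilon$ be the set of paths $f$ with $a+\epsilon\le f\le b-\epsilon$ on $V$. Because $V$ is compact, these sets increase as $\epsilon\downarrow0$ to the open set $O=\{f:a<f<b\text{ on }V\}$. Hence $\Pr(M+N\in Q_\epsilon)>1/2$ for small $\epsilon$.

Apply Lemma~\ref{lem} on finite sets that increase to a dense subset of $V$. This gives $\Pr(M\in Q_\epsilon)\ge\Pr(M+N\in Q_\epsilon)$, and therefore $\Pr(M\in O)\ge1-\alpha$.

By \eqref{eq:linear}, part (a) and tightness, $\sup_x|\widehat U(x)-M_n(\widehat I(x))|=o_p(1)$. The lower limit of the probability of no crossing is thus at least
\[
\liminf\Pr(M_n\in Q_\epsilon)\ge\Pr(M\in Q_{2\epsilon}).
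\]
Letting $\epsilon\downarrow0$ proves part (c), since every subsequence has a further subsequence of this kind.

\section{Proofs of Theorem~\ref{th:eff} and Corollary~\ref{cor}}

\subsection*{The Variance Bound}

Let $f=\sum c_j\phi_{t_j}$ with all $t_j\le t$. By \eqref{eq:reg}, $\E(fu_t)=\E(fS)=\sum c_j$. If the coefficients sum to one, it follows that $I^*(t)>0$ and $\|f\|_P^2\ge1/I^*(t)$.

Conversely, $u_t$ is a limit of finite combinations, and their coefficient sums tend to $\E(u_tS)=I^*(t)$. After normalization, $u_t/I^*(t)$ is a limit of combinations whose coefficients sum to one. This proves part (b). It also shows that $u_t/I^*(t)$ has the same covariance with every score as the $\phi_s$ have. An estimator with this influence function is therefore regular.

\subsection*{Asymptotic Linearity}

Let $x=x_n(t)$. For $w\in\HH_x$, the variable $\ip w\phi$ lies in $H_t$. By \eqref{eq:score},
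\[
\|u_t-\ip w\phi\|_P^2+\eta_n\|w\|^2=I^*(t)-2\ip w\one+\|w\|_\Gamma^2 .
\]
The minimum over $\HH_x$ is attained at $w_x$, and it equals
\begin{equation}\label{eq:gap}
\|u_t-\ip{w_x}\phi\|_P^2+\eta_n\|w_x\|^2=I^*(t)-I_n(x).
\end{equation}

We show that this minimum tends to zero. Given $\epsilon>0$, choose a finite combination $\sum c_j\phi_{t_j}$ within $\epsilon$ of $u_t$, with all $t_j\le t$. Let $G_j$ be the set in \eqref{D} for $s=t_j$ and tolerance $\epsilon/(1+\sum|c_j|)$. The function $w=\sum c_j1_{G_j}/|G_j|$ lies in $\HH_x$ and satisfies
\[
\|u_t-\ip w\phi\|_P\le2\epsilon,\qquad
\sqrt{\eta_n}\|w\|\le\sum|c_j|\,(\eta_n/|G_j|)^{1/2}\to0 .
\]
As $\epsilon$ is arbitrary, both sides of \eqref{eq:gap} tend to zero. Theorem~\ref{th:valid}(a) now gives $\widehat I(x)=I^*(t)+o_p(1)$. By \eqref{eq:linear} and Chebyshev's inequality, $\widehat U(x)=\G u_t+o_p(1)$. Finally, $\E(u_su_t)=I^*(s)$ for $s\le t$ because the spaces $H_t$ are nested. This proves part (a).

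\subsection*{Negligibility of the Auxiliary Noise}

With $x=x_n(t)$ as before, \eqref{eq:cov} and \eqref{eq:gap} give
\[
\mathrm{Var}\{N_n(I^*(t))\}\le2\eta_n\|w_x\|^2+2\{I^*(t)-I_n(x)\}\to0 .
\]
The values $I^*(t)$ are dense in the compact set $\cR$, and $N_n$ is tight. Hence $\sup_{v\in\cR}|N_n(v)|=o_p(1)$. By \eqref{eq:noise}, Theorem~\ref{th:valid}(a) and tightness, $\sup_x|\widehat N(x)-N_n(\widehat I(x))|=o_p(1)$. Part (c) follows.

\subsection*{Information Adaptive Times}

By Theorem~\ref{th:valid}(a), all $\widehat x_k$ exist with probability tending to one. Theorem~\ref{th:valid}(b) then gives $Z_k=B_n(v_k)/\sqrt{v_k}+\tau\sqrt{v_k}+o_p(1)$, which is the first claim of the corollary. Under \eqref{D}, equation \eqref{eq:gap} at $t=T$ gives $I_n(1)\to I^*(T)$. Claims (a) and (c) follow from parts (c) and (a) of Theorem~\ref{th:eff}, respectively.

If $v_k=I^*(t)$, both $I_n(\widehat x_k)$ and $I_n(x_n(t))$ tend to $v_k$. By \eqref{eq:linear} and the tightness of $M_n$,
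\[
\widehat U(\widehat x_k)=\widehat U(x_n(t))+o_p(1)=\G u_t+o_p(1).
\]
This is claim (b).

\section{Proofs for the Counterexamples}

\subsection*{Proposition~\ref{pr:tie}}

The estimated information is $\widehat{\mathcal I}_t=n_t/\widehat\sigma_t^2$, where $n_t$ is the number enrolled and $\widehat\sigma_t^2$ is their sample variance of $D$. It is zero before time $1$ and changes only at times $1$ and $2$. Hence $\widehat{\mathcal I}_t/n\to P(E\le t)/\sigma^2$ uniformly, in probability. The delta method gives
\[
\sqrt n\,(2\sigma^2\widehat{\mathcal I}_1/n-1)=\G\{2\cdot1(E=1)(2-D^2/\sigma^2)\}+o_p(1).
\]
Up to $o_p(1)$, the Wald statistics at the two times are $\G\{\sqrt2\,1(E=1)D/\sigma\}$ and $\G(D/\sigma)$. These three quantities converge to a centered normal vector $(G,Z_1,Z_2)$, in which $Z_1$ and $Z_2$ are standard normal. Since $\E D^3=-\sigma^3$,
\[
\mathrm{Cov}(G,Z_1)=\sqrt2>1=\mathrm{Cov}(G,Z_2).
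\]
In the limit, the analysis is at time $1$ if $G\ge0$ and at time $2$ otherwise. Each case has probability $1/2$. With $z=\Phi^{-1}(1-\alpha)$, the rejection probability tends to
\[
\alpha+\Pr(G\ge0,Z_1>z)-\Pr(G\ge0,Z_2>z).
\]
The derivative of a standard bivariate normal upper orthant probability with respect to the correlation is the density at the corner of the orthant \citep{plackett}. This derivative is positive, so the limit exceeds $\alpha$.

\subsection*{Proposition~\ref{pr:many}}

Order the participants by entry time, and let $\widehat\theta_k$ be the mean of the first $km$ values of $D$. Put $Q_k=\sum_{i\le km}(D_i-\widehat\theta_k)^2$ and $Q_0=0$. The sandwich estimate of $\mathrm{Cov}(\widehat\theta_k,\widehat\theta_l)$ is $Q_{k\wedge l}/(klm^2)$.

Let $T_j$ be the sum of $D$ over the $j$th batch of $m$ participants. The estimated covariance matrix of $T_1,\dots,T_K$ is then diagonal, with entries $Q_j-Q_{j-1}=:m\sigma^2(1+\kappa_j)$. Combinations of the $\widehat\theta_k$ with coefficients summing to one are the same as such combinations of the batch means. The orthogonalized estimator therefore weights the batch means by their inverse estimated variances. Its Wald statistic is
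\begin{equation}\label{eq:wald}
\frac{1}{\sigma\sqrt n}\sum_{j=1}^K\frac{T_j}{1+\kappa_j}\ \Big/\ \Big(\frac1K\sum_{j=1}^K\frac1{1+\kappa_j}\Big)^{1/2}.
\end{equation}

Write $\kappa_j=\zeta_j-\epsilon_j$, where, with $\widehat\theta_0=0$,
\[
\zeta_j=\frac1{m\sigma^2}\sum_{i\in\text{batch }j}(D_i^2-\sigma^2),\qquad
\epsilon_j=\frac{j\widehat\theta_j^2-(j-1)\widehat\theta_{j-1}^2}{\sigma^2}.
\]
Since $D$ is bounded, every $L_p$ norm of $T_j$, $\zeta_j$ and $\epsilon_j$ is, respectively, $O(m^{1/2})$, $O(m^{-1/2})$ and $O(m^{-1})$, uniformly in $j$. Also $m\to\infty$ and $K=O(m)$. Fourth moments and a union bound give $\max_j|\kappa_j|=o_p(1)$, so the denominator of \eqref{eq:wald} tends to one.

In the numerator, use $(1+\kappa_j)^{-1}=1-\zeta_j+O(|\epsilon_j|+\kappa_j^2)$. The constant term contributes $\G(D/\sigma)\Rightarrow N(0,1)$. The error terms contribute $O_p\{K/(nm)^{1/2}\}=o_p(1)$. The remaining term, $-(\sigma\sqrt n)^{-1}\sum_jT_j\zeta_j$, is a sum of independent variables. Its variance is $O(K/n)$, and its mean is $-K\,\E D^3/(\sigma^3\sqrt n)\to c$. The result follows.

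\subsection*{Proposition~\ref{pr:rate}}

Let $A$ be Bernoulli$(1/2)$, and let $e,W_1,W_2,\dots$ be standard normal, all independent. Set
\[
Y=(A-\tfrac12)\theta+\tfrac12\Big(e+\sum_{j\ge1}W_j/j\Big),\qquad\theta_0=0,
\]
and suppose that all data are observed by time $1$. Define $D=2(2A-1)Y$, $V_j=(2A-1)W_j$ and $S=(2A-1)e$. Then $S$ is the score for $\theta$. The variables $S,V_1,V_2,\dots$ are independent standard normal, and $D=\theta+S+\sum_jV_j/j$.

Take $T=2$ and $t_j=2-1/j$, with $\cT=\{t_1,t_2,\dots\}\cup\{T\}$. Use the estimators
\[
\widehat\theta_T=\Pn D,\qquad \widehat\theta_{t_j}=\Pn(D-2^{-j}V_j).
\]
They are exactly linear and regular, with uniformly bounded fourth moments. Since $S\in H_T$, we have $u_T=S$ and $I^*(T)=1$.

The path $\widehat\theta$ is in one-to-one correspondence with $z=(z_0,z_1,\dots)=\sqrt n\,\Pn(D,V_1,\dots)$. The law $\nu$ of $z$ under $P$ does not depend on $n$. Write $\sqrt n\,\Psi_n(\widehat\theta)=\psi_n(z)$ and $\lambda(z)=z_0-\sum_{j\ge1}z_j/j$. The hypothesis says that $\psi_n-\lambda\to0$ in $\nu$-probability.

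Let $z^{(j)}$ be $z$ with $z_j$ replaced by $z_j-j^2$, so that $\lambda(z^{(j)})=\lambda(z)+j$. This shifts just two of the independent normal coordinates $(\lambda(z),z_1,z_2,\dots)$. The law of $z^{(j)}$ is therefore absolutely continuous with respect to $\nu$. It follows that, for each fixed $j$,
\[
\Pr\{|\psi_n(z^{(j)})-\lambda(z)-j|>1\}\to0 .
\]
The same then holds along some sequence $j=j_n$ that tends to infinity slowly enough.

Define $\widehat\theta'$ by adding $j_n^22^{-j_n}/\sqrt n$ to $\widehat\theta_{t_{j_n}}$ and leaving the other estimators unchanged. This path corresponds to $z^{(j_n)}$, and its remainders are at most $j_n^22^{-j_n}\to0$. With probability tending to one, $\sqrt n\,\Psi_n(\widehat\theta')\ge\lambda(z)+j_n-1$. This proves the claim.

\section{Proof of Proposition~\ref{pr:stand}}

\subsection*{Conditions (C) and (D)}

For every bounded function $f$, the class $\{1(E\le s)f:s\in\mathbb R\}$ is a bounded Vapnik--Chervonenkis class. Hence \citep[Chapter~19]{vdv}
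\begin{equation}\label{eq:vc}
\sup_s|(\Pn-P)\{1(E\le s)f\}|=O_p(n^{-1/2}).
\end{equation}
All bounds below are uniform in $t\in\cT$, where $F(t-\ell)\ge F(t_0-\ell)>0$.

By \eqref{eq:vc}, the empirical logistic score in arm $a$, evaluated at $\beta_a$, is $O_p(n^{-1/2})$. Its derivative there is within $O_p(n^{-1/2})$ of $F(t-\ell)$ times a fixed nonsingular matrix, and its second derivatives are bounded. The Newton--Kantorovich theorem therefore gives a root that differs from $\beta_a$ by the usual linear term plus $O_p(n^{-1})$. By concavity, this root is the maximum likelihood estimator.

The intercept equations and the independence of $A$ and $W$ give $\E(m_1-m_0)=\theta_0$. The gradient of $\E m_a$ with respect to $\beta_a$ is the intercept column of $\E\{m_a(1-m_a)\widetilde W\widetilde W^\top\}$, where $\widetilde W=(1,W^\top)^\top$. A Taylor expansion of $\widehat\theta_t$, using \eqref{eq:vc} again, thus yields \eqref{eq:if} with $\sup_t|R_{n,t}|=O_p(n^{-1/2})$.

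The same estimates give $\sup_t\max_i|\widehat\phi_t(X_i)-\phi_t(X_i)|=O_p(n^{-1/2})$. Each product $\phi_s\phi_t$ is a sum of four terms of the form $1(E\le r)h_jh_k$, with uniformly bounded coefficients. Hence $\sup_{s,t}|\widehat C(s,t)-C(s,t)|=O_p(n^{-1/2})$ by \eqref{eq:vc}. Proposition~\ref{pr:suff}(ii) now gives \eqref{C}, with $\rho_n=n^{-1/2}$ and $\epsilon=2$. Since $F$ is continuous, $t\mapsto\phi_t$ is continuous in $L_2(P)$, which gives \eqref{D}.

\subsection*{Continuity of the Limiting Information}

Continuity of $\phi_t$ implies that $\bigcup_{s<t}H_s$ is dense in $H_t$, so $I^*$ is left continuous. For right continuity, fix $t<T$. It suffices to show that $\bigcap_{s>t}H_s=H_t$.

The function $r(s)=F(s-\ell)/F(s)$ is Lipschitz on $[t_0,T]$. Put
\[
\chi_s=F(s-\ell)\phi_s=r(s)1(E\le s)h_1+1(E+\ell\le s)h_2 .
\]
Every finite combination $f$ of the $\phi_s$ can be written as $f=f_0+\int k\,d\chi$. Here $f_0\in H_t$, and $k$ is a step function that vanishes outside $(t,T]$. Explicitly,
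\[
\int k\,d\chi=k(E+\ell)h_2+\Big\{k(E)r(E)+\int k(s)r'(s)1(E\le s)\,ds\Big\}h_1 .
\]
Since $h_1$, $h_2$ and the density of $E$ are bounded, $\|f-f_0\|_P^2\le c_1\int k^2$ for a constant $c_1$.

Consider the bounded linear map $\Pi f=1(E+\ell>t)\{f-\E(f\mid E,W)\}$. It vanishes on $H_t$, and for $f$ as above,
\[
\Pi f=k(E+\ell)\{h_2-\E(h_2\mid W)\}.
\]
The factor in braces has positive variance because $Y$ is not a function of $(A,W)$. The lower bound on the density of $E$ gives $\|\Pi f\|_P^2\ge c_2\int k^2$ with $c_2>0$. Passing to limits, we find that
\[
\mathrm{dist}(f,H_t)^2\le(c_1/c_2)\|\Pi f\|_P^2\qquad\text{for all }f\in H_T .
\]
If $f\in H_s$, then $\Pi f$ vanishes outside $\{t<E+\ell\le s\}$. If this holds for every $s>t$, then $\Pi f=0$, and so $f\in H_t$. This completes the proof.

\begin{thebibliography}{99}\small

\bibitem[Altonji and Segal(1996)]{altonji}
Altonji, J.~G. and L.~M. Segal (1996). Small-sample bias in GMM estimation of covariance structures. \emph{J. Bus. Econom. Statist.} 14, 353--366.

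\bibitem[Anderson(1955)]{anderson}
Anderson, T.~W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.

\bibitem[Anscombe(1952)]{anscombe}
Anscombe, F.~J. (1952). Large-sample theory of sequential estimation. \emph{Proc. Cambridge Philos. Soc.} 48, 600--607.

\bibitem[Billingsley(1968)]{billingsley}
Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.

\bibitem[Borell(2003)]{borell}
Borell, C. (2003). The Ehrhard inequality. \emph{C. R. Math. Acad. Sci. Paris} 337, 663--666.

\bibitem[Carrasco and Florens(2000)]{carrasco}
Carrasco, M. and J.-P. Florens (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16, 797--834.

\bibitem[Dudley(2002)]{dudley}
Dudley, R.~M. (2002). \emph{Real Analysis and Probability}. Cambridge University Press.

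\bibitem[Ehrhard(1983)]{ehrhard}
Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.

\bibitem[Grenander(1950)]{grenander}
Grenander, U. (1950). Stochastic processes and statistical inference. \emph{Ark. Mat.} 1, 195--277.

\bibitem[Jennison and Turnbull(1997)]{jennison}
Jennison, C. and B.~W. Turnbull (1997). Group-sequential analysis incorporating covariate information. \emph{J. Amer. Statist. Assoc.} 92, 1330--1341.

\bibitem[Kailath(1968)]{kailath}
Kailath, T. (1968). An innovations approach to least-squares estimation, Part I: Linear filtering in additive white noise. \emph{IEEE Trans. Automat. Control} 13, 646--655.

\bibitem[Lan and DeMets(1983)]{lan}
Lan, K.~K.~G. and D.~L. DeMets (1983). Discrete sequential boundaries for clinical trials. \emph{Biometrika} 70, 659--663.

\bibitem[Mathis and Waudby-Smith(2026)]{mathis}
Mathis, C. and I. Waudby-Smith (2026). Confidence horizons. arXiv:2608.03889.

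\bibitem[Mehta and Tsiatis(2001)]{mehta}
Mehta, C.~R. and A.~A. Tsiatis (2001). Flexible sample size considerations using information-based interim monitoring. \emph{Drug Information Journal} 35, 1095--1112.

\bibitem[Newey and Smith(2004)]{newey}
Newey, W.~K. and R.~J. Smith (2004). Higher order properties of GMM and generalized empirical likelihood estimators. \emph{Econometrica} 72, 219--255.

\bibitem[O'Brien and Fleming(1979)]{obf}
O'Brien, P.~C. and T.~R. Fleming (1979). A multiple testing procedure for clinical trials. \emph{Biometrics} 35, 549--556.

\bibitem[Parzen(1961)]{parzen}
Parzen, E. (1961). An approach to time series analysis. \emph{Ann. Math. Statist.} 32, 951--989.

\bibitem[Plackett(1954)]{plackett}
Plackett, R.~L. (1954). A reduction formula for normal multivariate integrals. \emph{Biometrika} 41, 351--360.

\bibitem[Pocock(1977)]{pocock}
Pocock, S.~J. (1977). Group sequential methods in the design and analysis of clinical trials. \emph{Biometrika} 64, 191--199.

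\bibitem[Scharfstein et~al.(1997)]{scharfstein}
Scharfstein, D.~O., A.~A. Tsiatis, and J.~M. Robins (1997). Semiparametric efficiency and its implication on the design and analysis of group-sequential studies. \emph{J. Amer. Statist. Assoc.} 92, 1342--1350.

\bibitem[Sellke and Siegmund(1983)]{sellke}
Sellke, T. and D. Siegmund (1983). Sequential analysis of the proportional hazards model. \emph{Biometrika} 70, 315--326.

\bibitem[Tsiatis and Davidian(2025)]{td}
Tsiatis, A.~A. and M. Davidian (2025). Independent increments and group sequential tests. arXiv:2506.15599.

\bibitem[van~der Vaart(1998)]{vdv}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[van~der Vaart and Wellner(1996)]{vw}
van der Vaart, A.~W. and J.~A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Van~Lancker et~al.(2022)]{vbr}
Van Lancker, K., J. Betz, and M. Rosenblum (2022). Combining covariate adjustment with group sequential, information adaptive designs to improve randomized trial efficiency. arXiv:2201.12921.

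\end{thebibliography}
\end{document}
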